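\documentclass{amsart}
\usepackage{amssymb, amsmath, url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\VL}{\mathsf{V=L}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\Gd}{\mathsf{G}_\delta}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\GGG}{\mathbb{G}}
\newcommand{\diam}{\mathsf{diam}}

\begin{document}

\title[Analytic spaces as countable unions of groups]{Every finite-dimensional analytic space is a countable union of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We work with separable metrizable spaces. Agostini and Medini showed that finite-dimensional analytic spaces are $\sigma$-homogeneous, with witnesses that can be made either analytic or pairwise disjoint and $\bD^1_2$. We give a short elementary proof of their theorem, in the following stronger form:
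\begin{itemize}
\item Every finite-dimensional analytic space is covered by countably many analytic subspaces that are homeomorphic to topological groups,
\item Every finite-dimensional analytic space is partitioned by countably many $\bD^1_2$ subspaces that are homeomorphic to topological groups.
\end{itemize}
The proof needs neither Wadge theory nor any criterion for strong homogeneity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our ambient theory is $\ZF+\DC$, and the word \emph{space} refers to separable metrizable spaces only. A space is \emph{homogeneous} if its homeomorphisms act transitively on it, and it is \emph{$\sigma$-homogeneous} if it is the union of countably many homogeneous subspaces, which are called the \emph{witnesses}. With a slight abuse of language, we will call a space a \emph{group} if it is homeomorphic to a topological group. Groups are homogeneous, thanks to translations.

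Ostrovsky \cite{ostrovsky} proved that zero-dimensional Borel spaces are $\sigma$-homogeneous. Medini and Vidny\'anszky \cite{medini_vidnyanszky} extended this to all zero-dimensional spaces under $\AD$, found a coanalytic counterexample under $\VL$, and asked about the analytic case. The answer is the following result (see \cite[Theorem 6.1]{agostini_medini}), in which neither complexity bound can be lowered (see \cite[Section 5]{agostini_medini}).

\begin{theorem}[Agostini, Medini]\label{theorem_agostini_medini}
A finite-dimensional analytic space is $\sigma$-homogeneous with analytic witnesses, and also with pairwise disjoint $\bD^1_2$ witnesses.
\end{theorem}

The only earlier proof known to us is the original one. It treats meager spaces and Baire spaces separately, and it relies on two substantial results. The first is Harrington's lemma on injective Wadge reductions (see \cite[Lemma 3]{steel}), which is used to show that each witness has a closed copy of itself in every non-empty clopen set. The second is a theorem of van Engelen (see \cite[Theorem 3.1]{agostini_medini}), which turns this property into homogeneity.

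We will use neither of them, because our witnesses will be groups by construction. The idea is as follows. Place $X$ in a compact group as a linearly independent set. Every nowhere dense $E\subseteq X$ generates a subgroup, and this subgroup can be pushed into $X$ by an embedding that fixes $E$. By the Baire property, countably many such copies cover all of $X$, except possibly for a copy of $\ZZZ^\omega$. Since the copies are themselves nowhere dense, they are easily made disjoint. This is carried out in Sections \ref{section_main} and \ref{section_disjoint}, and Theorem \ref{theorem_agostini_medini} is obtained in Section \ref{section_higher}. Section \ref{section_remarks} contains some optional refinements.

Several ingredients are borrowed. Making room for the witnesses inside disjoint nowhere dense Cantor subsets of $X$ is an idea from \cite[Lemma 3.3]{agostini_medini}, and we discard the countable part of $X$ as in that article. Lemma \ref{lemma_push} is a one-sided version of the extension argument of Knaster and Reichbach \cite{knaster_reichbach}. Generating subgroups from subsets of an independent Cantor set is a classical device, and Lemmas \ref{lemma_independent} and \ref{lemma_span} should be regarded as folklore. The reduction to dimension zero is Ostrovsky's \cite{ostrovsky}.

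\section{Preliminaries and notation}\label{section_preliminaries}

We write $X\approx Y$ when $X$ and $Y$ are homeomorphic. A \emph{Cantor set} is a space homeomorphic to $2^\omega$. A non-empty space is \emph{nowhere countable} if all its non-empty open subsets are uncountable.

A space is \emph{analytic} (respectively \emph{coanalytic} or $\bD^1_2$) if it is homeomorphic to a $\bS^1_1$ (respectively $\bP^1_1$ or $\bD^1_2$) subset of a Polish space. By Lavrentiev's theorem \cite[Theorem 3.9]{kechris}, every copy of it in a Polish space then has that complexity. In particular, it has that complexity relative to every space that contains it, which is what Theorem \ref{theorem_agostini_medini} requires of the witnesses.

Apart from the Baire category theorem and the usual closure properties of the projective classes, we will need the following textbook facts:
\begin{itemize}
\item Analytic subsets of Polish spaces have the Baire property, and the uncountable ones contain a Cantor set \cite[Theorems 21.6 and 29.1]{kechris},
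\item Non-empty clopen subsets of $2^\omega$ are Cantor sets, and zero-dimensional spaces embed in $2^\omega$ \cite[Theorems 7.4 and 7.8]{kechris},
\item A non-empty zero-dimensional Polish space whose compact subsets have empty interior is homeomorphic to $\ZZZ^\omega$ \cite[Theorem 7.7]{kechris},
\item Every finite-dimensional space embeds in some $\RRR^n$ \cite[Theorem 3.3.5]{van_mill}.
\end{itemize}

Let $\GGG$ be the power set of $2^{<\omega}$, with the product topology and with symmetric difference as addition. Then $\GGG$ is a topological group, a vector space over the two-element field, and a Cantor set. Fix a compatible metric $d$ on $\GGG$. We denote by $\langle E\rangle$ the subgroup generated by $E\subseteq\GGG$, that is, its linear span.

\begin{lemma}\label{lemma_independent}
There exists a linearly independent Cantor set $L\subseteq\GGG$.
\end{lemma}
\begin{proof}
The map $b:2^\omega\longrightarrow\GGG$ given by $b(x)=\{x\upharpoonright k:k\in\omega\}$ is a continuous injection. Let $L$ be its range. If $x_0,\ldots,x_m\in 2^\omega$ are distinct, then $x_0\upharpoonright k\in b(x_0)+\cdots+b(x_m)$ for all large $k$, so this sum is non-zero.
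\end{proof}

From now on, $L$ will be this set.

\begin{lemma}\label{lemma_span}
Let $E\subseteq L$. Then $\langle E\rangle\cap L=E$. Moreover, if $E$ is analytic, coanalytic or $\bD^1_2$, then so is $\langle E\rangle$.
\end{lemma}
\begin{proof}
The first claim is immediate from independence. For the second, note that
$$
\langle E\rangle=\{0\}\cup\bigcup_{m\in\omega}\{x_0+\cdots+x_m:x_0,\ldots,x_m\in E\}.
$$
So $\langle L\rangle$ is $\sigma$-compact, and $\langle E\rangle$ is $\bS^1_n$ whenever $E$ is. By independence,
$$
\langle L\rangle\setminus\langle E\rangle=\bigcup_{m\in\omega}\{x_0+\cdots+x_m:x_0,\ldots,x_m\in L\text{ are distinct and }x_0\notin E\}.
$$
So $\langle E\rangle$ is $\bP^1_n$ whenever $E$ is.
\end{proof}

\section{Every zero-dimensional analytic space is a countable union of groups}\label{section_main}

The next lemma pushes all of $\GGG\setminus F$ into $X$, while keeping a given nowhere dense set $F$ in place. It is the only homeomorphism that we will have to construct.

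\begin{lemma}\label{lemma_push}
Let $X\subseteq\GGG$ be analytic and nowhere countable, let $Z$ be its closure, and let $F$ be a non-empty closed nowhere dense subset of $Z$. Then there exists an embedding $j:\GGG\longrightarrow Z$ with the following properties:
\begin{itemize}
\item $j(x)=x$ for every $x\in F$,
\item $j[\GGG\setminus F]\subseteq X\setminus F$,
\item $j[\GGG]$ is nowhere dense in $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
For every non-empty open $W\subseteq Z$, the uncountable analytic set $W\cap X$ contains a copy of $2^\omega\times 2^\omega$. Any fiber of this copy is a Cantor set that is nowhere dense in $Z$.

Partition $\GGG\setminus F$ into non-empty clopen subsets $V_k$ of $\GGG$ for $k\in\omega$ such that $\diam(V_k)\leq d(V_k,F)$. To do so, cover $\GGG\setminus F$ by countably many clopen sets that satisfy this inequality, then make them disjoint. (There are infinitely many pieces because $F$ is not open.) The sets
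$$
W_k=\{z\in Z:d(z,V_k)<2d(V_k,F)\}
$$
are open in $Z$, and they are non-empty because they meet $F$. Hence we can recursively choose Cantor sets $K_k$ that are nowhere dense in $Z$ and satisfy
$$
K_k\subseteq X\cap W_k\setminus(F\cup K_0\cup\cdots\cup K_{k-1}).
$$

Let $j$ be the identity on $F$, and let it map each $V_k$ homeomorphically onto $K_k$. Then $j$ is injective, and it is continuous at every point outside $F$. It is also continuous at the points of $F$, because $d(j(x),x)\leq 3d(x,F)$ for every $x\in\GGG$. By compactness, $j$ is an embedding. Its range $F\cup\bigcup_{k\in\omega}K_k$ is closed and meager in $Z$, hence nowhere dense.
\end{proof}

\begin{theorem}\label{theorem_main}
Every zero-dimensional analytic space $X$ is the union of countably many analytic groups.
\end{theorem}
\begin{proof}
The union of the countable open subsets of $X$ is countable, and singletons are groups. After removing this union, we can assume that $X$ is nowhere countable. We can also assume that $X\subseteq L$. Let $Z\subseteq L$ be the closure of $X$.

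By the Baire property, there exist an open $U\subseteq Z$ and closed nowhere dense $N_n\subseteq Z$ for $n\in\omega$ such that $X$ and $U$ agree outside $\bigcup_{n\in\omega}N_n$. Since $Z$ has no isolated points, we can add one point to each $N_n$ so that these sets are non-empty and their union is dense in $Z$. Starting from $F_0=N_0$, let $j_n$ be the embedding given by Lemma \ref{lemma_push} for $F=F_n$, and set $F_{n+1}=j_n[\GGG]\cup N_{n+1}$. Thus $F_0\subseteq F_1\subseteq\cdots$ are closed nowhere dense in $Z$. Set $M=\bigcup_{n\in\omega}F_n$ and
$$
P=X\setminus M=U\setminus M.
$$
The set $P$ is $\Gd$ in $Z$, hence Polish. Both $P$ and $U\setminus P$ are dense in $U$, so compact subsets of $P$ have empty interior in $P$. Therefore $P$ is either empty or homeomorphic to the group $\ZZZ^\omega$.

It remains to cover $X\cap M$. Given $E\subseteq X\cap F_n$, consider the group
$$
H_n(E)=j_n[\langle E\rangle].
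$$
We have $\langle E\rangle\cap F_n=E$ by Lemma \ref{lemma_span}. Since $j_n$ fixes $E$ and sends $\langle E\rangle\setminus F_n$ into $X\setminus F_n$, it follows that
\begin{equation}\label{equation_key}
H_n(E)\cap F_n=E\qquad\text{and}\qquad H_n(E)\subseteq X\cap F_{n+1}.
\end{equation}
So the groups $H_n(X\cap F_n)$ for $n\in\omega$ have union $X\cap M$, and they are analytic by Lemma \ref{lemma_span}.
\end{proof}

\section{Pairwise disjoint witnesses}\label{section_disjoint}

To obtain a partition, it suffices to apply $H_n$ only to the points that have not been covered yet.

\begin{theorem}\label{theorem_disjoint}
Every zero-dimensional analytic space $X$ is the union of countably many pairwise disjoint $\bD^1_2$ groups.
\end{theorem}
\begin{proof}
Follow the proof of Theorem \ref{theorem_main} up to (\ref{equation_key}). We need to partition $X\cap M$. Recursively define
$$
E_n=(X\cap F_n)\setminus\bigcup_{m<n}B_m\qquad\text{and}\qquad B_n=H_n(E_n).
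$$
By induction and Lemma \ref{lemma_span}, all of these sets are $\bD^1_2$. By (\ref{equation_key}), we have $X\cap F_n\subseteq B_0\cup\cdots\cup B_n\subseteq X\cap F_{n+1}$, so the groups $B_n$ have union $X\cap M$. Finally, if $m<n$ then $B_m\subseteq F_n$, hence $B_m\cap B_n=B_m\cap E_n=\varnothing$.
\end{proof}

\section{Higher dimensions}\label{section_higher}

Since groups are homogeneous, the following result contains Theorem \ref{theorem_agostini_medini}.

\begin{theorem}\label{theorem_general}
The following hold for every finite-dimensional analytic space $X$:
\begin{itemize}
\item $X$ is the union of countably many analytic groups,
\item $X$ is the union of countably many pairwise disjoint $\bD^1_2$ groups.
\end{itemize}
\end{theorem}
\begin{proof}
Assume that $X\subseteq\RRR^n$. The products of $n$ factors, each equal to $\QQQ$ or $\RRR\setminus\QQQ$, partition $\RRR^n$ into finitely many zero-dimensional Borel sets. Apply Theorems \ref{theorem_main} and \ref{theorem_disjoint} to their non-empty intersections with $X$.
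\end{proof}

\section{Concluding remarks}\label{section_remarks}

The proof in \cite{agostini_medini} has two by-products that are not part of the statement of Theorem \ref{theorem_agostini_medini}. Both can be recovered from our construction.

First, each of the pairwise disjoint witnesses can be taken to be analytic or coanalytic. In the proof of Theorem \ref{theorem_disjoint}, keep $B_n=H_n(E_n)$, but use
$$
E_0=X\cap F_0,\qquad E_{2n+1}=j_n[\GGG]\setminus(F_n\cup B_n),\qquad E_{2n+2}=X\cap F_{n+1}\setminus j_n[\GGG].
$$
Then $E_n\subseteq X\cap F_n$, and each $B_n$ is analytic or coanalytic by induction. The sets $B_n\setminus F_n$, $E_{2n+1}$ and $E_{2n+2}$ partition $X\cap F_{n+1}\setminus F_n$. Since $B_n$ is the disjoint union of $E_n$ and $B_n\setminus F_n$, the $B_n$ partition $X\cap M$.

Second, the witnesses can be taken to be \emph{strongly homogeneous}, that is, homeomorphic to all their non-empty clopen subspaces. This is clear for singletons and for $\ZZZ^\omega$. For the other witnesses, fix a countable dense subgroup $D$ of $\GGG$, so that $D\approx\QQQ$. Work in the Cantor set $\GGG\times\GGG$, identify $L$ with $L\times\{0\}$, and use $\langle E\rangle\times D$ in place of $\langle E\rangle$. Every non-empty open subset of $\langle E\rangle\times D$ is a countable disjoint union of sets $C\times V$, where $C$ is a coset of an open subgroup of finite index in $\langle E\rangle$ and $V\subseteq D$ is non-empty and clopen. Since a non-empty countable sum of copies of $\QQQ$ is homeomorphic to $\QQQ$, each $C\times V$ is homeomorphic to $\langle E\rangle\times D$, and so is their union.

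Finally, apart from the complexity of the witnesses, analyticity was used only through the Baire property and the perfect set property. The same proof therefore gives the following result. Its hypothesis follows from $\AD$, but it also holds in Solovay's model \cite{solovay}, where $\AD$ fails.

\begin{theorem}
Assume that all subsets of Polish spaces have the Baire property and the perfect set property. Then every finite-dimensional space is the union of countably many pairwise disjoint groups.
\end{theorem}

Our method does not address whether arbitrary analytic spaces are $\sigma$-homogeneous (see \cite[Question 8.1]{agostini_medini}), as all the groups that it produces are zero-dimensional.

\end{document}
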